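\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{\Gamma}
\def\g{\gamma}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Primes in the denominators of noncongruence forms]{On the primes in the denominators of noncongruence modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
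By a theorem of Calegari, Dimitrov and Tang, a noncongruence modular form has unbounded denominators at some prime. Their proof does not say at which primes. If the form belongs to a cover of a congruence modular curve with Galois group $G$, only primes dividing $|G|$ can occur. We prove, for every finite group $G$, that all of these primes occur for almost all unramified $G$-covers of a congruence modular curve of large genus and of level prime to $|G|$. We also determine the forms in which each prime occurs. The main ingredient is an asymptotic converse to Grothendieck's specialization theorem: if $p$ divides $|G|$, then the proportion of unramified $G$-covers of a genus $g$ curve that have good reduction at $p$ tends to $0$ as $g\to\infty$, uniformly in the curve.
\end{abstract}

\maketitle

\section{Introduction}

Atkin and Swinnerton-Dyer \cite{ASD} discovered that the Fourier coefficients of modular forms for noncongruence subgroups of $PSL_2(\Z)$ tend to have unbounded denominators. Kurth and Long \cite{KL} studied this property for the unramified abelian covers of a congruence modular curve, and they established it for a positive proportion of such covers of $X_{\G^0(11)}$. Calegari, Dimitrov and Tang \cite{CDT} have since proved it for every noncongruence form, and Guo \cite{Guo} has shown that the growth of the denominators is exponential.

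The last two results are obtained by a global argument. They show that the denominators are unbounded at one prime at least but, as is pointed out in \cite[\S5.8]{Chen}, they leave the following question open.
\begin{quote}
\emph{At which primes does a noncongruence modular form have unbounded denominators?}
\end{quote}
There is a well-known upper bound. If the form belongs to a normal subgroup $\G$ of a congruence subgroup $\G^0$, then such a prime divides $[\G^0:\G]$ (compare \cite[Theorem 5.36]{Chen}). In the other direction, primes have been identified for particular groups by means of explicit equations, as in \cite{KL,FF,HY}. In this paper we show that, for unramified covers, the upper bound is almost always attained, whatever the group $\G^0/\G$ may be.

Throughout, $\G^0$ is a congruence subgroup of $PSL_2(\Z)$ of level $N$ and genus $g\ge2$. Modular forms are holomorphic, of even weight, and have algebraic Fourier coefficients. For each prime $p$ we fix, arbitrarily, an embedding of $\overline\Q$ in $\C_p$. We use the terminology of \cite{KL}, without requiring the quotient to be abelian.

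\begin{defn}
A finite index subgroup $\G$ of $\G^0$ is of \emph{type II(A)} if it contains all parabolic and elliptic elements of $\G^0$. Equivalently, the map of compact modular curves $X_\G\to X_{\G^0}$ is unramified.
\end{defn}

\begin{defn}
A modular form $f$ for such a group $\G$ is \emph{$p$-bounded} if, for every $\g\in\G^0$, the Fourier coefficients of $f|_\g$ at infinity are bounded in $\C_p$.
\end{defn}

For a finite group $G$, let $G(p)$ be the normal subgroup generated by the elements of $p$-power order. If $\G$ is normal with quotient $G$, then every form fixed by $G(p)$ is $p$-bounded (Lemma \ref{lem:easy}). Our main result says that there are usually no others.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $\epsilon>0$. There is a constant $g_0(G,\epsilon)$ such that the following holds whenever $\G^0$ has genus $g\ge g_0(G,\epsilon)$. Among the normal subgroups $\G$ of type II(A) with $\G^0/\G\cong G$, a proportion at least $1-\epsilon$ have this property: for every prime $p\nmid N$ and every modular form $f$ for $\G$,
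\[
f\text{ is $p$-bounded}\quad\Longleftrightarrow\quad f\text{ is fixed by }G(p).
\]
When $f$ is not fixed by $G(p)$, the Fourier coefficients $a_m$ of some $f|_\g$ satisfy $\limsup|a_m|_p^{1/m}>1$.
\end{theorem}

In particular, if $N$ is prime to $|G|$, then for almost all $\G$ the primes which occur to unbounded powers in the denominators of forms for $\G$ are exactly the primes dividing $|G|$. For subgroups which need not be normal we obtain an explicit error term, and the index may grow almost as fast as the genus.

\begin{theorem}\label{thm:index}
There is an absolute constant $C$ such that the following holds for every $\G^0$ and every $n\ge2$. Apart from a proportion at most $Cne^{-g/n}$, the index $n$ subgroups $\G$ of type II(A) have this property: for every prime $p\nmid N$ and every modular form $f$ for $\G$ but not for $\G^0$,
\[
f\text{ is $p$-bounded}\quad\Longleftrightarrow\quad p>n.
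\]
\end{theorem}

Both theorems follow from a result about arbitrary curves in characteristic $p$. Let $\Pi_g$ be the fundamental group of a closed orientable surface of genus $g$. For a smooth projective connected curve $Z$ of genus $g\ge 2$ over an algebraically closed field of characteristic $p$, put
\[
\theta(Z,G)=\frac{\#\Hom(\pi_1(Z),G)}{\#\Hom(\Pi_g,G)},
\]
where homomorphisms from the \'etale fundamental group are continuous. Grothendieck \cite[X]{SGA1} proved that $\theta(Z,G)\le 1$, with equality when $p\nmid|G|$.

\begin{theorem}\label{thm:pi1}
Let $G$ be a finite group whose order is divisible by $p$. Then $\theta(Z,G)\to0$ as $g\to\infty$, uniformly in $Z$. For the symmetric groups $S_n$ with $n\ge p$ one has
\[
\theta(Z,S_n)\le Ce^{-g/n}
\]
with an absolute constant $C$.
\end{theorem}

For $G=\Z/p\Z$ this follows from the fact that the $p$-rank of $Z$ is at most $g$. Groups with a normal Sylow $p$-subgroup can be studied through generalized Hasse--Witt invariants \cite{PS}. For certain families of four-point covers of the line, with $p$ dividing $|G|$ exactly once, the covers with good reduction were counted by Bouw and Wewers \cite{BW} and by Bouw and Osserman \cite{BO}, using an analysis of the stable reduction of the cover.

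Our proof needs no information about the stable reduction of the cover. We measure the wildness of a cover by the $p$-adic growth of iterated derivatives, and we show that its average is largest on the generic curve. On a suitable nearly degenerate curve, almost every cover is almost as wild as a $G$-cover can be. So few covers of the generic curve, and hence of $Z$, have good reduction. The idea of detecting bad reduction at the boundary of a Hurwitz space appears in the cusp principle of \cite{BW}. Our inequality is in the spirit of the convexity properties of $p$-adic radii of convergence, for which see \cite{KX}. The results of \cite{CDT} are not used.

We do not treat primes dividing both $N$ and $|G|$, nor the limit in which $\G^0$ is fixed and $n\to\infty$. For a given form, we do not determine at which of the cusps above infinity the denominators appear.

Section \ref{sec:reduction} relates $p$-bounded forms to good reduction. In Section \ref{sec:growth} we define the measure of wildness, and in Section \ref{sec:inequality} we prove the main inequality. In Section \ref{sec:degenerate} we construct the nearly degenerate curves and prove Theorem \ref{thm:pi1}. Theorems \ref{thm:main} and \ref{thm:index} are proved in Section \ref{sec:count}. The last section illustrates them for $\G^0(N)$.

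\section{Bounded denominators and good reduction}\label{sec:reduction}

In this section $\G$ is the kernel of a surjection $\varphi:\G^0\to G$ and is of type II(A). Write $X=X_{\G^0}$ and $Y=X_\G$. Then $Y\to X$ is an \'etale $G$-cover defined over $\overline\Q$, and we regard $\varphi$ as a homomorphism from $\pi_1(X)$. Let $\mu$ be the cusp width of $\G^0$ at infinity and let $w=q^{1/\mu}$, where $q=e^{2\pi iz}$. The arguments in this section are standard.

The series $j$ and $E_4E_6/\Delta$ are units of $\Z((q))$ and have weights $0$ and $-2$. Multiplying a form by powers of them does not change its stabilizer, the boundedness of its coefficients, or its convergence on the punctured disc $0<|w|_p<1$. In the proofs below we may therefore assume that $f$ is a modular function which is integral over $\overline\Q[1/j]$.

Let $E$ be a finite extension of $\Q_p$ over which the curves, the action of $G$, the cusps and the expansions under consideration are defined. We enlarge $E$ when necessary, and we write $\cO_E$ for its ring of integers.

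\begin{lemma}\label{lem:easy}
For every prime $p$, a form fixed by $G(p)$ is $p$-bounded.
\end{lemma}

\begin{proof}
We may replace $G$ by $G/G(p)$, whose order is prime to $p$. Since congruence forms have bounded denominators, Fourier expansion defines a morphism $\Spec\cO_E[[w]][1/p]\to X$. By Abhyankar's lemma and purity, the pullback of $Y$ becomes trivial after a finite extension of $E$. Hence every $f|_\g$ lies in $\cO_E[[w]][1/p]$.
\end{proof}

Now let $p\nmid N$. Then $X$ has a smooth projective model $\cX$ over $\cO_E$. If $A$ is the local ring of $\cX$ at the reduction of the cusp $\infty$, then $1/j\in A$ and the completion of $A$ is $\cO_E[[w]]$; see \cite[Chapter 10 and the Notes on Chapters 8 and 10]{KM}. Let $X_p$ be the geometric special fibre, and put
\[
R_p=\varphi\big(\ker(\pi_1(X)\to\pi_1(X_p))\big).
\]
This is a normal subgroup of $G$. It is contained in $G(p)$, because specialization is an isomorphism on the maximal prime-to-$p$ quotients.

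\begin{prop}\label{prop:bounded}
Let $p\nmid N$. For a modular form $f$ for $\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is fixed by $R_p$.
\item[(ii)] $f$ is $p$-bounded.
\item[(iii)] For every $\g\in\G^0$, the expansion of $f|_\g$ converges for $|w|_p<1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $\G$ by the subgroup fixing all the $f|_\g$, so that these functions generate $E(Y)$ over $E(X)$. Since $R_p$ is normal, (i) now says that $R_p=1$, that is, that $Y$ extends to a finite \'etale cover of $\cX$ once $E$ is large enough. Let $B$ be the integral closure of $A$ in $E(Y)$. A nonzero constant multiple of each $f|_\g$ lies in $B$.

If (i) holds, then $B$ is \'etale over $A$. Fourier expansion therefore maps $B$ into $\cO_E[[w]]$, which gives (ii). Clearly (ii) implies (iii).

Assume (iii). The expansion of any $b\in B$ is meromorphic on the open unit disc and is integral over $\cO_E[[w]]$. The ring of analytic functions on a smaller closed disc is integrally closed, and its Gauss norm is multiplicative. So $b$ is analytic and bounded by $1$ on every such disc, and thus $b\in\cO_E[[w]]$. We obtain a homomorphism of $\widehat A$-algebras $B\otimes_A\widehat A\to\widehat A$.

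As $A$ is excellent, $B\otimes_A\widehat A$ is a product of normal domains finite over $\widehat A$, and $G$ permutes the factors transitively. The homomorphism shows that one factor, and hence every factor, equals $\widehat A$. So the normalization of $\cX$ in $E(Y)$ is \'etale over one point of the irreducible special fibre, and therefore over its generic point. By purity of the branch locus it is \'etale everywhere. This proves (i).
\end{proof}

\section{The growth of derivatives on a cover}\label{sec:growth}

Let $F$ be a field of characteristic $0$ with an absolute value extending $|\cdot|_p$. Let $\partial_1,\dots,\partial_r$ be derivations of $F$ such that $|\partial_ia|\le|a|$ for all $a\in F$. They extend uniquely to any finite \'etale $F$-algebra $L$. Extend the absolute value to an algebraic closure $\overline F$, and for $b\in L$ put $\|b\|=\max_\sigma|\sigma b|$, where $\sigma$ runs through the $F$-homomorphisms $L\to\overline F$. For a finite set $\cB$ spanning $L$ over $F$, define
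\begin{equation}\label{eq:M}
M_m(\cB)=\max\big(\{1\}\cup\{\|\partial_i^jb\| : 1\le i\le r,\ 0\le j\le m,\ b\in\cB\}\big).
\end{equation}

\begin{lemma}\label{lem:lambda}
The limit
\[
\lambda(L)=\lim_{m\to\infty}\frac1m\log_pM_m(\cB)
\]
exists, is finite and nonnegative, and is independent of $\cB$. It does not change when $F$ is completed, or when the $\partial_i$ are multiplied by elements of absolute value $1$. If $L$ is generated by \'etale subalgebras $L_1,\dots,L_s$, then $\lambda(L)=\max_k\lambda(L_k)$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $\|\partial_i^j(cb)\|\le|c|M_m(\cB)$ for $c\in F$, $b\in\cB$ and $j\le m$. So a change of spanning set changes $M_m$ by a factor which is bounded independently of $m$.

For the existence of the limit we may take $r=1$ and let $\cB$ be a basis, written as a column $\mathbf b$. Write $\partial^j\mathbf b=A_j\mathbf b$, and let $\alpha_m$ be the largest absolute value of an entry of $A_0,\dots,A_m$. Since the trace form is nondegenerate, $\|\cdot\|$ is equivalent to the maximum norm in this basis. Hence $M_m(\cB)/\alpha_m$ is bounded above and below by positive constants. The identity
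\[
A_{m+m'}=\sum_i\binom{m'}{i}\partial^i(A_m)A_{m'-i}
\]
gives $\alpha_{m+m'}\le\alpha_m\alpha_{m'}$. So the limit exists and is finite.

The matrices $A_j$ are unchanged by completion. If $|u|=1$, then $(u\partial)^j=\sum_{l\le j}c_l\partial^l$ with $|c_l|\le1$, and the same holds with $\partial$ and $u\partial$ interchanged. So $M_m$ is the same for both. For the last assertion, apply the Leibniz rule to products of elements of spanning sets of the $L_k$.
\end{proof}

From now on $K$ denotes an algebraically closed complete nonarchimedean extension of $\Q_p$, with valuation ring $\cO$. Let $X$ be a smooth connected curve over $K$. A \emph{point of type $2$} on $X$ is an absolute value $\xi$ on $K(X)$ which is the Gauss norm of a smooth affine $\cO$-curve $\cU$ with irreducible special fibre and function field $K(X)$. A local generator of the tangent sheaf of $\cU$ has operator norm $1$ for $\xi$. Any two $K$-derivations of norm $1$ differ by a factor of absolute value $1$. So the following definition makes sense.

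\begin{defn}
Let $Y\to X$ be a $G$-torsor, not necessarily connected, and let $K(Y)$ be its algebra of rational functions. We write $\lambda(Y,\xi)$ for $\lambda(K(Y))$, computed with the absolute value $\xi$ and one $K$-derivation of norm $1$.
\end{defn}

By Lemma \ref{lem:lambda}, this number depends only on the restriction of $Y$ to the completion of $K(X)$ at $\xi$. Part (b) of the next lemma is a form of the bound of Dwork and Robba \cite{DR} for algebraic functions.

\begin{lemma}\label{lem:values}
Let $Y\to X$ be a $G$-torsor and let $\xi$ and $\cU$ be as above.
\begin{enumerate}
\item[(a)] If $Y$ extends to a finite \'etale cover of $\cU$, then $\lambda(Y,\xi)=0$.
\item[(b)] If $G$ is a subgroup of $S_n$, then $\lambda(Y,\xi)\le\lfloor\log_pn\rfloor$.
\item[(c)] Suppose that $\xi$ is the Gauss point of a circle $|x|=\rho$ in an annulus with coordinate $x$, and that over this annulus $Y$ is a disjoint union of copies of the cover $y^e=x$. Then $\lambda(Y,\xi)\ge\ord_p(e)$.
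\end{enumerate}
\end{lemma}

\begin{proof}
(a) After shrinking $\cU$, a generator of its tangent sheaf preserves the coordinate ring of the \'etale cover, whose elements have norm at most $1$.

(b) The algebra $K(Y)$ is generated by $n$ quotients of the algebra of the associated cover of degree $n$. So it suffices to show that $\partial$ has norm at most $p^{\lfloor\log_pn\rfloor}$ for every extension $\xi'$ of $\xi$ to a field of degree at most $n$ over $K(X)$.

The point $\xi'$ is again of type $2$. It comes from a smooth $\cO$-curve $\cV$ with a map $\cV\to\cU$ which is dominant, of degree at most $n$, on the special fibres. Choose a section of $\cV$, a local parameter $y$ along it, and a local parameter $x$ along its image in $\cU$. Then $x=\sum_{i\ge1}c_iy^i\in\cO[[y]]$. The first index $e$ for which $c_e$ is a unit is a ramification index of the map of special fibres, so $1\le e\le n$. The series $dx/dy$ has $ec_e$ as a coefficient. Hence
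\[
|dx/dy|_{\xi'}\ge|e|_p\ge p^{-\lfloor\log_pn\rfloor}.
\]
We may take $\partial=d/dx=(dx/dy)^{-1}d/dy$, and $d/dy$ has norm $1$ for $\xi'$. This gives the bound.

(c) The derivation $\partial=x\,d/dx$ has norm $1$ on the completion at $\xi$, and $\partial^my=e^{-m}y$.
\end{proof}

We will use several points at once. Let $\xi_1,\dots,\xi_r$ be points of type $2$, with models $\cU_1,\dots,\cU_r$. Give $F=K(X^r)$ the Gauss norm of $\cU_1\times\dots\times\cU_r$, and let $\partial_i$ be a derivation of norm $1$ in the $i$th variable. The algebra $K(Y^r)$ is generated over $F$ by the $r$ copies of $K(Y)$. So Lemma \ref{lem:lambda} gives
\begin{equation}\label{eq:product}
\lambda\big(K(Y^r)\big)=\max_{1\le i\le r}\lambda(Y,\xi_i).
\end{equation}

\section{An inequality on the moduli space of curves}\label{sec:inequality}

Fix $p$ and $G$, and put
\[
\Lambda(G)=\sup\lambda(Y,\xi).
\]
The supremum is taken over all fields $K$, all smooth projective curves of genus at least $2$ over $\cO$, and all $G$-torsors $Y$ over the generic fibre; the point $\xi$ is the Gauss norm of the smooth model. By Lemma \ref{lem:values}(b), $\Lambda(G)$ is finite, and
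\begin{equation}\label{eq:LambdaSn}
\Lambda(S_n)\le\lfloor\log_pn\rfloor.
\end{equation}

Let $X$ be a smooth projective connected curve of genus $g\ge2$ over $K$, with arbitrary reduction. We call a point of type $2$ \emph{skeletal} if it corresponds to an irreducible component of the stable reduction, or to a circle $|x|=\rho$ in the annulus $xx'=t$ lying over a node. Let $\omega$ be the dualizing sheaf of the stable model. At a node, $\omega^{-1}$ is generated by $x\,d/dx$. So in both cases a local generator of $\omega^{-1}$ at the reduction of a skeletal point $\xi$ is a derivation of norm $1$ for $\xi$.

Fix $x_0\in X(K)$. The $G$-torsors $Y\to X$ with a marked point above $x_0$ correspond to the elements of $\Hom(\Pi_g,G)$. We write $\mathbf E_Y$ for the average over this finite set. It is the same as the average over unmarked torsors, weighted by $1/\#\Aut(Y)$.

\begin{prop}\label{prop:key}
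Let $\xi_1,\dots,\xi_r$ be skeletal points of $X$, with $r\ge1$. For every smooth projective connected curve $Z$ of genus $g$ over an algebraically closed field of characteristic $p$,
\[
\mathbf E_Y\Big(\max_{1\le i\le r}\lambda(Y,\xi_i)\Big)\le\big(1-\theta(Z,G)\big)\Lambda(G).
\]
\end{prop}

No relation between $X$ and $Z$ is assumed, other than that they have the same genus. We need one lemma in order to pass across the boundary of the moduli space.

\begin{lemma}\label{lem:dvr}
Let $R$ be a discrete valuation ring containing $\Q$, and let $\partial$ be a derivation of $R$ which kills a uniformizer $t$. Then $\partial$ preserves the integral closure of $R$ in every finite extension of its fraction field.
\end{lemma}

\begin{proof}
The derivation extends to the strict henselization, and integrality can be checked there. So we may assume that $R$ is strictly henselian. As the residue characteristic is $0$, the integral closure is $R[t^{1/e}]$ for some $e$, and $\partial(t^{1/e})=0$.
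\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Step 1: the parameter space.}
Let $H$ be the Hilbert scheme over $\Z_p$ of tricanonically embedded stable curves of genus $g$, and let $\cC\to H$ be the universal curve. By Deligne and Mumford \cite{DM}, $H$ is smooth over $\Z_p$ with geometrically irreducible fibres, and the smooth curves form a dense open subset of each fibre. Let $\cC^{r+1}$ be the fibre power over $H$, with factors numbered $0,\dots,r$.

The morphism $\cC^{r+1}\to H$ is flat and Cohen--Macaulay, and its fibres over the smooth curves are smooth and geometrically irreducible. Hence $\cC^{r+1}$ and its reduction modulo $p$ are integral. The locus where the morphism is not smooth lies over the boundary of $H$ and is nowhere dense in each fibre. So $\cC^{r+1}_{\Q_p}$ is regular in codimension one, and is therefore normal.

Give $F=K(X^r)$ the absolute value defined by $\xi_1,\dots,\xi_r$. The stable model of $X$, the point $x_0$ and the $r$ projections define a point of $\cC^{r+1}$ with values in the valuation ring of $F$. Choose an affine open set $\Spec A$ which contains the image of the closed point, and on which the pullbacks of $\omega_{\cC/H}$ from all the factors are trivial. We get a homomorphism
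\[
\iota:A\to F\qquad\text{with}\qquad|\iota(a)|\le1\quad\text{for all }a\in A.
\]
The ideal $pA$ is prime. Let $|\cdot|_\eta$ be the corresponding absolute value on $A[1/p]$, so that $|a|_\eta=p^{-m}$ for $a\in p^mA\setminus p^{m+1}A$. Then
\begin{equation}\label{eq:gauss}
|\iota(a)|\le|a|_\eta\qquad\text{for all }a\in A[1/p].
\end{equation}

For $1\le i\le r$, a generator of the pullback of $\omega^{-1}_{\cC/H}$ from the $i$th factor defines a derivation $\partial_i$ of $A$. It moves only the $i$th point, and it kills functions coming from $H$. Since $\xi_i$ is skeletal, it induces on $F$ a derivation of norm $1$ in the $i$th variable.

\smallskip
\emph{Step 2: the space of covers.}
Let $W$ be the open subset of $\Spec A[1/p]$ over which the curve is smooth. In characteristic $0$, the pointed $G$-torsors on the fibres of a smooth proper family with a section are represented by a finite \'etale scheme over the base; see \cite[XIII, 2.9]{SGA1}. Taking the $r$th fibre power of the universal torsor, we obtain a finite \'etale cover of $W$. Its fibre over a curve with points $x_0,\dots,x_r$ consists of the $G$-torsors on that curve with a marked point above each $x_i$.

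Let $B$ be the normalization of $A[1/p]$ in this cover. It is a finite $A[1/p]$-module. The group $G^r$ acts on $B$ by moving the points above $x_1,\dots,x_r$, and this action commutes with the $\partial_i$.

We claim that $\partial_iB\subseteq B$. As $B$ is normal, this may be checked after localizing at a height one prime of $A[1/p]$. At a prime in $W$ it holds because the cover is \'etale. Any other such prime is, by flatness, a generic point of the fibre over a height one point of $H_{\Q_p}$. The morphism to $H$ is smooth there, so the local ring has a uniformizer coming from $H$. This uniformizer is killed by $\partial_i$, and Lemma \ref{lem:dvr} proves the claim.

\smallskip
\emph{Step 3: taking norms.}
Choose a finite $G^r$-stable set $\cB$ which generates $B$ as an $A[1/p]$-module. With independent variables $T_0$ and $T_{i,j,b}$, let
\[
P_m=\operatorname{Norm}\Big(T_0+\sum_{i=1}^r\sum_{j=0}^m\sum_{b\in\cB}T_{i,j,b}\,\partial_i^jb\Big),
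\]
where the norm is taken down to the fraction field of $A$. By Step 2 and the normality of $A[1/p]$, the polynomial $P_m$ has coefficients in $A[1/p]$.

The point $\iota$ lies in $W$, and
\[
B\otimes_{A,\iota}F=\prod_YK(Y^r),
\]
where $Y$ runs through the pointed $G$-torsors on $X$. The image of $\cB$ spans each factor. Let $M_m(Y)$ be the number \eqref{eq:M} for the factor $K(Y^r)$. The group $G^r$ acts simply transitively on the homomorphisms $K(Y^r)\to\overline F$ and preserves $\cB$. So each of these homomorphisms takes the linear form above to one of Gauss norm $M_m(Y)$. By Gauss's lemma,
\[
|\iota(P_m)|=\prod_YM_m(Y)^{|G|^r},
\]
where the absolute value of a polynomial means the largest absolute value of a coefficient. With $D=|G|^r\cdot\#\Hom(\Pi_g,G)$, equation \eqref{eq:product} now gives
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\frac{\log_p|\iota(P_m)|}{mD}=\mathbf E_Y\Big(\max_i\lambda(Y,\xi_i)\Big).
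\end{equation}

\smallskip
\emph{Step 4: the generic curve.}
Give the function field of $\cC$ the absolute value defined by its special fibre, and let $K_0$ be a complete algebraically closed extension of this valued field. Over $K_0$ we have a pointed curve $X_\eta$ with good reduction. Its reduction $Z_\eta$ is a geometric generic fibre of the universal curve over $H_{\F_p}$. Let $\xi$ be the Gauss norm of its smooth model.

Apply the construction of $\iota$ to $X_\eta$, with all $r$ points equal to $\xi$. The resulting valuation is centred at the generic point of $\cC^{r+1}_{\F_p}$. So it defines a homomorphism $\iota_\eta$ on the same ring $A$, and $|\iota_\eta(a)|=|a|_\eta$. Formula \eqref{eq:limit} holds for $\iota_\eta$ as well. By \eqref{eq:gauss} we have $|\iota(P_m)|\le|\iota_\eta(P_m)|$, and hence
\[
\mathbf E_Y\Big(\max_i\lambda(Y,\xi_i)\Big)\le\mathbf E_{Y'}\,\lambda(Y',\xi),
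\]
where $Y'$ runs through the pointed $G$-torsors on $X_\eta$.

Each term on the right is at most $\Lambda(G)$. By Lemma \ref{lem:values}(a), it is zero for the torsors lifted from $Z_\eta$, and these form a proportion $\theta(Z_\eta,G)$ of the total. Finally, $Z$ is a specialization of $Z_\eta$, so $\pi_1(Z)$ is a quotient of $\pi_1(Z_\eta)$ by \cite[X, 2.4]{SGA1}. Thus $\theta(Z,G)\le\theta(Z_\eta,G)$, and the proposition follows.
\end{proof}

\section{Covers of nearly degenerate curves}\label{sec:degenerate}

We now construct curves for which the left side of Proposition \ref{prop:key} is close to $\Lambda(G)$. The construction is an instance of patching; compare \cite{HS}.

Let $\mathcal D$ be a finite disjoint union of smooth projective connected curves $\mathcal D_v$ over $\cO$. Suppose that finitely many disjoint sections are given, arranged in pairs, and that identifying the two sections of each pair gives a stable curve of genus $g$. Let $D_v^\circ$ be the generic fibre of $\mathcal D_v$ with the sections removed. By Riemann's existence theorem, and the invariance of finite \'etale covers under extension of algebraically closed fields of characteristic $0$, we may identify the $G$-torsors on $D_v^\circ$ with those on a compact surface $\Sigma_v$ having one boundary circle for each section. Joining the circles in pairs gives a closed surface $\Sigma$ of genus $g$, with one marked circle for each node.

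\begin{lemma}\label{lem:glue}
There is a smooth projective curve $X$ of genus $g$ over $K$, with skeletal points $\xi_v$ for the components and $\xi_\nu$ for the nodes, and there is an equivalence between the $G$-torsors on $\Sigma$ and those on $X$, with the following properties. Let $Y\to X$ correspond to a given torsor on $\Sigma$.
\begin{enumerate}
\item[(a)] If the monodromy around the circle of the node $\nu$ has order $e$, then $\lambda(Y,\xi_\nu)\ge\ord_p(e)$.
\item[(b)] Let $Y_v\to D_v^\circ$ correspond to the restriction to $\Sigma_v$. Then $\lambda(Y,\xi_v)$ equals the value of $\lambda$ for $Y_v$ at the Gauss norm of $\mathcal D_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a local parameter $x_s$ along each section $s$. It identifies the residue disc of $s$ with the disc $|x_s|<1$. Put $D^\circ=\coprod_vD_v^\circ$. The restriction of a $G$-torsor $Y^\circ\to D^\circ$ to $K((x_s))$ comes from a unique torsor $Y_s$ on $\mathbb G_m$, which is a union of Kummer covers. Algebraic Puiseux series converge, and there are only finitely many $Y^\circ$ up to isomorphism. So there is a $\rho\in|K^\times|$ with $\rho<1$ such that, for all $Y^\circ$ and all $s$, this identification of $Y^\circ$ with $Y_s$ holds over $0<|x_s|\le\rho$.

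Choose $t\in K$ with $|t|=\rho^3$. Remove the discs $|x_s|<\rho^2$ from the generic fibre of $\mathcal D$. For each pair $\{s,s'\}$, glue the annuli $\rho^2\le|x_s|\le\rho$ and $\rho^2\le|x_{s'}|\le\rho$ by $x_sx_{s'}=t$. The result is a smooth proper rigid curve, and hence an algebraic curve $X$. Let $\xi_v$ be the point given by the Gauss norm of $\mathcal D_v$. The complement of these points is a disjoint union of open discs and of the annuli $|t|<|x_s|<1$, one for each pair. So the stable reduction of $X$ is the special fibre of the given nodal curve \cite{BL}. In particular $X$ has genus $g$. For the node $\nu=\{s,s'\}$, let $\xi_\nu$ be the Gauss point of $|x_s|=\rho$.

A \emph{gluing datum} is a torsor $Y^\circ$ together with, for each pair, an isomorphism between $Y_s$ and the pullback of $Y_{s'}$ under $x\mapsto t/x$. By van Kampen's theorem, the groupoid of gluing data is equivalent to the groupoid of $G$-torsors on $\Sigma$. On the other hand, a gluing datum defines a $G$-torsor on $X$ by rigid GAGA.

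This functor is fully faithful. Indeed, a connected cover of $\mathbb G_m$ stays connected over each of our annuli. So an isomorphism between two glued torsors restricts, on each annulus, to one which comes from a unique isomorphism over $\mathbb G_m$. It therefore extends uniquely over the punctured discs, and then to the smooth compactifications of the torsors $Y^\circ$. By GAGA it is an isomorphism of gluing data.

The sum of $1/\#\Aut$ over the isomorphism classes is $\#\Hom(\Pi_g,G)/|G|$, both for the torsors on $\Sigma$ and for those on $X$. A fully faithful functor between these groupoids is therefore an equivalence. Part (a) follows from Lemma \ref{lem:values}(c). Part (b) holds because $Y$ and $Y_v$ agree over the completion at $\xi_v$.
\end{proof}

Write $\Pi_g=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i[a_i,b_i]=1\rangle$. By the formula of Frobenius, for $z\in G$ the number of solutions of $\prod_{i=1}^k[a_i,b_i]=z$ in $G^{2k}$ is
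\begin{equation}\label{eq:frob}
|G|^{2k-1}\sum_\chi\frac{\chi(z)}{\chi(1)^{2k-1}},
\end{equation}
where $\chi$ runs through the irreducible characters of $G$. In particular,
\begin{equation}\label{eq:total}
\#\Hom(\Pi_g,G)\ge|G|^{2g-1}.
\end{equation}

\begin{eg}
Let $G=\Z/p\Z$, so that $\Lambda(G)\le1$. Apply Lemma \ref{lem:glue} to a rational curve with $g$ nodes. Apart from a proportion $p^{-g}$, the torsors have nontrivial monodromy around some node. Proposition \ref{prop:key} gives $\theta(Z,G)\le p^{-g}$, and equality holds when $Z$ is ordinary. So the proposition is sharp in this case.
\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
We treat $S_n$ first, and we may assume $g\ge3$. Apply Lemma \ref{lem:glue} to a curve of genus $2$ with $g-2$ pairs of sections. We may take $a_1,\dots,a_{g-2}$ to be the circles of the nodes. Put $d=\lfloor\log_pn\rfloor\ge1$. In a uniformly random permutation, the cycle containing the letter $1$ has length $p^d$ with probability $1/n$.

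Let $\delta$ be the proportion of $\varphi\in\Hom(\Pi_g,S_n)$ for which none of $\varphi(a_1),\dots,\varphi(a_{g-2})$ has order divisible by $p^d$. Choose the images of the first $2g-4$ generators, and count the choices for the last four by \eqref{eq:frob} with $k=2$. Together with \eqref{eq:total} this gives
\[
\delta\le\Big(1-\frac1n\Big)^{g-2}\sum_\chi\chi(1)^{-2}.
\]
The sum is bounded independently of $n$ by \cite[Theorem 1.1]{LS}, so $\delta\le Ce^{-g/n}$. By Lemma \ref{lem:glue}(a), Proposition \ref{prop:key} and \eqref{eq:LambdaSn},
\[
(1-\delta)d\le\big(1-\theta(Z,S_n)\big)d.
\]
Hence $\theta(Z,S_n)\le\delta$, as required.

Now let $G$ be any finite group of order divisible by $p$. On the curve just used, some $G$-torsor has monodromy of order $p$ around $a_1$. So Proposition \ref{prop:key} shows that $\Lambda(G)>0$.

Let $0<\epsilon<1$. By the definition of $\Lambda(G)$, there are a field $K$, a smooth projective curve $\mathcal D_1$ over $\cO$ of some genus $h\ge2$, and a $G$-torsor $Y_1$ on its generic fibre, whose value of $\lambda$ at the Gauss norm is at least $(1-\epsilon)\Lambda(G)$. These data are chosen independently of $g$ and $Z$. For $g\ge h+2$ put $r=\lfloor(g-2)/h\rfloor$. Attach $r$ copies of $\mathcal D_1$, each by one node, to a smooth $\cO$-curve of genus $g-rh\ge2$, and apply Lemma \ref{lem:glue}. Let $\xi_1,\dots,\xi_r$ be the points belonging to the $r$ copies.

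Choose the generators of $\Pi_g$ so that the $i$th block of $2h$ generators belongs to the $i$th copy. The torsor $Y_1$ on that copy is described by a tuple in $G^{2h}$. If $\varphi$ takes the $i$th block to this tuple, then the corresponding torsor $Y$ satisfies $\lambda(Y,\xi_i)\ge(1-\epsilon)\Lambda(G)$, by Lemma \ref{lem:glue}(b). The number of $\varphi$ for which this happens for no $i$ is at most $(|G|^{2h}-1)^r|G|^{2(g-rh)}$. By \eqref{eq:total}, their proportion is at most
\[
\delta_g=|G|\big(1-|G|^{-2h}\big)^r.
\]
Proposition \ref{prop:key} gives
\[
(1-\delta_g)(1-\epsilon)\Lambda(G)\le\big(1-\theta(Z,G)\big)\Lambda(G).
\]
Thus $\theta(Z,G)\le\epsilon+\delta_g$ for every $Z$ of genus $g$. Since $\delta_g\to0$ and $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

The theorem gives quotients of surface groups which disappear in characteristic $p$, although they have no nontrivial solvable normal subgroup.

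\begin{cor}
Let $G$ be a nonabelian finite simple group of order divisible by $p$. For every large $g$, some power $G^m$ is a quotient of $\Pi_g$ but is not a quotient of $\pi_1(Z)$ for any curve $Z$ of genus $g$ in characteristic $p$.
\end{cor}

\begin{proof}
By a theorem of Hall \cite{Hall}, a group maps onto $G^m$ exactly when it has at least $m\cdot\#\Aut(G)$ surjections onto $G$. The number of homomorphisms $\Pi_g\to G$ which are not surjective is $O_G((|G|/2)^{2g})$. So by \eqref{eq:total} and Theorem \ref{thm:pi1}, for large $g$ the group $\Pi_g$ has more surjections onto $G$ than any $\pi_1(Z)$ has.
\end{proof}

\section{Counting groups of type II(A)}\label{sec:count}

The quotient of $\G^0$ by the subgroup generated by its parabolic and elliptic elements is $\Pi_g$. So the groups of type II(A) correspond to the finite index subgroups of $\Pi_g$. For $p\nmid N$, let $X_p$ and $R_p$ be as in Section \ref{sec:reduction}.

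\begin{proof}[Proof of Theorem \ref{thm:main}]
Each group $\G$ under consideration is the kernel of exactly $\#\Aut(G)$ surjections $\varphi:\Pi_g\to G$. For large $g$ there are at least $\frac12|G|^{2g-1}$ surjections. By Proposition \ref{prop:bounded}, it suffices to show that all but $o(|G|^{2g})$ of them satisfy $R_p=G(p)$ for every $p\nmid N$. The last assertion of the theorem then follows from condition (iii) of that proposition.

If $p\nmid|G|$, both groups are trivial. Suppose that $p$ divides $|G|$ and $R_p\ne G(p)$. Then $M=R_p$ is a normal subgroup for which $p$ divides $|G/M|$, and the composite $\Pi_g\to G/M$ factors through $\pi_1(X_p)$. For a given $M$, the number of such $\varphi$ is at most
\[
\#\Hom(\pi_1(X_p),G/M)\cdot|M|^{2g}\le\theta(X_p,G/M)\,|G|^{2g}.
\]
By Theorem \ref{thm:pi1} this is $o(|G|^{2g})$, uniformly in $\G^0$. There are only finitely many pairs $(p,M)$.
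\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By enlarging $C$ we may assume that $g\ge n$ and that $g$ exceeds any fixed absolute constant. Each index $n$ subgroup is the stabilizer of the letter $1$ for exactly $(n-1)!$ transitive homomorphisms $\varphi:\Pi_g\to S_n$.

We first discard the homomorphisms whose image is intransitive or imprimitive. Such an image lies in a conjugate of some $S_k\times S_{n-k}$ or $S_a\wr S_b$. There are at most $2n$ of these groups, and each has index $I\ge\max(2,n-1)$. A group of index $I$ has at most $I$ conjugates, and each receives at most $(n!/I)^{2g}$ homomorphisms. By \eqref{eq:total}, the discarded proportion is at most
\[
2n\cdot n!\cdot\max(2,n-1)^{1-2g}.
\]
For $g\ge n$ this is $O(2^{-g})$, and hence $O(e^{-g/n})$.

Next we discard the homomorphisms which factor through $\pi_1(X_p)$ for some prime $p\le n$ with $p\nmid N$. By Theorem \ref{thm:pi1}, their proportion is $O(ne^{-g/n})$. At least half of all homomorphisms are transitive, so the proportion of subgroups that we have discarded is also $O(ne^{-g/n})$.

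Let $\G$ be one of the remaining subgroups, and let $G\subseteq S_n$ be the image of $\varphi$. Since $G$ is primitive, $\G$ is a maximal subgroup of $\G^0$. A form $f$ for $\G$ but not for $\G^0$ therefore has stabilizer exactly $\G$. Let $p\nmid N$, and apply Proposition \ref{prop:bounded} to $\ker\varphi$. It shows that $f$ is $p$-bounded exactly when $R_p$ fixes the letter $1$. As $R_p$ is normal and $G$ is transitive, this means that $R_p=1$. For $p>n$ this holds because $p\nmid|G|$. For $p\le n$ it fails, because $\varphi$ does not factor through $\pi_1(X_p)$.
\end{proof}

\section{Subgroups of $\G^0(N)$ of type II(A)}

Let $N$ run through the primes. The group $\G^0(N)$ has genus $N/12+O(1)$, and Lemma \ref{lem:easy} applies at the prime $N$ as soon as $N\nmid|G|$. So in this case our results determine the whole set of primes in the denominators.

\begin{eg}
Take $G=A_5$. As $N\to\infty$, a proportion tending to $1$ of the unramified $A_5$-covers of $X_{\G^0(N)}$ have the following property. Every modular form on the cover which does not come from $\G^0(N)$ has exponentially growing denominators at each of the primes $2$, $3$ and $5$, in each case at some cusp above infinity. It is $p$-bounded for every other prime $p$.
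\end{eg}

\begin{cor}
Suppose that $2\le n\le N/(30\log N)$. As $N\to\infty$, a proportion tending to $1$ of the index $n$ subgroups of $\G^0(N)$ of type II(A) have the following property. A modular form for the subgroup but not for $\G^0(N)$ fails to be $p$-bounded exactly at the primes $p\le n$.
\end{cor}

\begin{proof}
In this range $ne^{-g/n}\to0$. Apply Theorem \ref{thm:index} for $p\ne N$ and Lemma \ref{lem:easy} for $p=N$.
\end{proof}

An exceptional set cannot be avoided in Theorem \ref{thm:main}. If $p\ge5$ and $N\equiv1\pmod p$, the index $p$ subgroup of $\G^0(N)$ containing $\G^1(N)$ is of type II(A). It is a congruence subgroup, so all of its forms are $p$-bounded. For $N=11$ and $p=5$ this is the group $\G^1(11)$, which is singled out in \cite[\S5]{KL}.

\begin{thebibliography}{99}

\bibitem{ASD} A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. XIX, Amer. Math. Soc., 1971, 1--25.

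\bibitem{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. \textbf{270} (1985), 349--379.

\bibitem{BO} I.~I. Bouw and B.~Osserman, \emph{Some $4$-point Hurwitz numbers in positive characteristic}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6685--6711.

\bibitem{BW} I.~I. Bouw and S.~Wewers, \emph{Reduction of covers and Hurwitz spaces}, J. Reine Angew. Math. \textbf{574} (2004), 1--49.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem{Chen} W.~Y. Chen, \emph{Noncongruence modular curves as Hurwitz spaces}, arXiv:2510.12003.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{DR} B.~Dwork and P.~Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. \textbf{256} (1979), 199--213.

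\bibitem{FF} A.~Fiori and C.~Franc, \emph{The unbounded denominators conjecture for the noncongruence subgroups of index $7$}, J. Number Theory \textbf{240} (2022), 611--640.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Guo} E.~Guo, \emph{Quantitativity in the unbounded denominators conjecture}, arXiv:2612.00929.

\bibitem{Hall} P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{HS} D.~Harbater and K.~F. Stevenson, \emph{Patching and thickening problems}, J. Algebra \textbf{212} (1999), 272--304.

\bibitem{HY} M.~Horie and T.~Yamauchi, \emph{An explicit Belyi map for the Wiman sextic and cusp forms for a noncongruence subgroup}, arXiv:2608.30798.

\bibitem{KM} N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

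\bibitem{KX} K.~S. Kedlaya and L.~Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu \textbf{9} (2010), 155--201.

\bibitem{KL} C.~A. Kurth and L.~Long, \emph{On modular forms for some noncongruence subgroups of $SL_2(\Z)$}, J. Number Theory \textbf{128} (2008), 1989--2009.

\bibitem{LS} M.~W. Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004), 552--601.

\bibitem{PS} A.~Pacheco and K.~F. Stevenson, \emph{Finite quotients of the algebraic fundamental group of projective curves in positive characteristic}, Pacific J. Math. \textbf{192} (2000), 143--158.

\end{thebibliography}

\end{document}
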